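\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{MainTh}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{hyp}[lem]{Hypothesis}
\newtheorem{add}[lem]{Addendum}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\act}{\mathsf{a}}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{The symplectic Gysin sequence by closing a slit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Perutz's exact triangle for the Floer homology of a spherically fibred coisotropic submanifold. Two of its arrows are defined on a slit cylinder, and exactness follows by shrinking the slit and counting generators. The proof also shows that these two arrows are Poincar\'e dual.
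\end{abstract}
\maketitle

\section{Introduction}

\subsection{Coisotropic sphere bundles}
Following Perutz \cite{Pe}, we fix
\begin{itemize}
\item a compact symplectic manifold $(M^{2n},\omega_M)$, closed or with convex contact-type boundary, and a closed symplectic manifold $(N^{2n-2k},\omega_N)$, with $0\le k\le n$;
\item a smooth bundle $\rho\colon V\to N$ whose fibres $F_x$ are closed $k$-manifolds carrying a Morse function with exactly two critical points, and so are topological spheres;
\item an embedding of $V$ in the interior of $M$ under which $\omega_M$ restricts to $\rho^*\omega_N$.
\end{itemize}
Give $P=M\times N$ the form $\omega=(-\omega_M)\oplus\omega_N$. The graph of $\rho$ is a Lagrangian $L\subset P$ of dimension $\dim N+k$, denoted $\widehat V$ in \cite{Pe}. We identify it with $V$. For $\mu\in\aut(N,\omega_N)$ we put $\nu=\id_M\times\mu$.

\subsection{Statement of results}
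\begin{hyp}[{\sc mon}]
$L$ is connected, and on $\pi_2(P,L)$ the symplectic area is a non-negative multiple of the Maslov index.
\end{hyp}
\begin{hyp}[{\sc mas}]
The minimal Maslov index of $L$ is at least $k+2$.
\end{hyp}

For a commutative ring $R$, the Novikov ring $\Lambda_R$ consists of the series $\sum a_iT^{r_i}$ with $a_i\in R$ and real exponents $r_i\to+\infty$.

\begin{MainTh}[{\sc Gysin sequence} \cite{Pe}]\label{gysin}
Suppose that {\sc mon} and {\sc mas} hold, and that $R$ has characteristic $2$. For every $\mu\in\aut(N,\omega_N)$ there is an exact triangle of canonical maps, with coefficients in $\Lambda_R$,
\[
\xymatrix{
\HF(\mu)\ar[rr]^{e(V)\,\frown\,\cdot} && \HF(\mu)\ar[dl]^{\rho^!}\\
& \HF(L,\nu L)\ar[ul]^{\rho_*}
}
\]
whose top arrow is quantum cap product with the Euler class of $\rho$.
\end{MainTh}

Let $E$ be the chain-level cap product. We take $\rho^!$ and $\rho_*$ to be induced by the closed--open and open--closed maps $A$ and $A'$ of Section~\ref{slit}, and deduce Theorem~\ref{gysin} from the following statement over the field $\Lambda=\Lambda_{\Z/2}$.

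\begin{MainTh}\label{chain}
Suppose that {\sc mon} and {\sc mas} hold, and that $\mu$ has non-degenerate fixed points. For suitable Floer data there is an isomorphism of complexes
\[ \Phi\colon\cone(E)\longrightarrow\CF(L,\nu L) \]
which restricts to $A$ on the subcomplex $\CF(\mu)$, and such that $A'\Phi$ is chain homotopic to the projection $\pr\colon\cone(E)\to\CF(\mu)$.
\end{MainTh}

In \cite{Pe} the arrow $\rho_*$ is defined only algebraically, and is conjectured to be dual to $\rho^!$. For the maps used here this duality is a symmetry of the definitions.

\begin{add}\label{dual}
Poincar\'e duality identifies $\rho_*$ for $\mu$ with the adjoint of $\rho^!$ for $\mu^{-1}$.
\end{add}

We do not discuss the supplements to Theorem~\ref{gysin} in \cite{Pe}, such as signs or the strongly negative case.

\subsection{Remarks on the proof}
The plan of mapping $\cone(E)$ to $\CF(L,\nu L)$ by means of a global angular chain is Perutz's, and our $\Phi$ is his map, written without quilts. The difficulty lies in proving it invertible. He does so by finding all the solutions of low action \cite[\S\S4.2--5.2]{Pe}. That requires specially built Hamiltonians and almost complex structures, a Weitzenb\"ock formula, a Kuranishi model for a Morse--Bott limit, and a double mapping cone lemma for $\R$-graded complexes.

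We never determine any of the solutions counted by $\Phi$. We compose $\Phi$ with its mirror image instead. The composite is a count of maps from a cylinder with a finite slit. When the slit is short, only constant maps contribute, for index reasons. It follows that $\Phi$ is injective, and since its source and target both have dimension $2\,|\Fix\mu|$, it is bijective. The same computation identifies the third arrow.

The slit-cylinder maps go back to Albers \cite{Al} and Abbondandolo--Schwarz \cite{AS}; for versions twisted by an automorphism, see \cite[\S4.3]{JYZ}. Computing a composite by gluing and then degenerating the domain is the method of Piunikhin--Salamon--Schwarz \cite{PSS}. The principle that a homotopy of small action forces injectivity on the chain level is found in Chekanov \cite{Ch} and Cornea--Ranicki \cite{CR}.

We know of no earlier proof of Theorem~\ref{gysin} other than that of \cite{Pe}. Biran and Khanevsky \cite{BK} use neck-stretching to obtain a related sequence for circle bundles over Lagrangians in hyperplane sections; see \cite{Sm} for both sequences and for applications. Schm\"aschke's spectral sequences for clean intersections \cite{Sc}, which extend work of Po\'zniak \cite{Po}, require monotonicity of the \emph{pair} $(L,\nu L)$, which is not assumed here.

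No result of these papers about Gysin sequences or clean intersections is used below. We rely on a theorem of Thom and on the standard transversality, compactness and gluing theory for Floer's equation with non-degenerate ends.

\subsection{Navigation}
Sections~\ref{review} and~\ref{slit} fix conventions and define the three arrows. The theorems are proved in Sections~\ref{geom} and~\ref{alg}, and the addendum in Section~\ref{refine}. Hypotheses {\sc mon} and {\sc mas} are in force throughout.

\section{Review: sphere bundles, Floer homology}\label{review}

\subsection{Global angular chains}
If $V$ is the sphere bundle of a vector bundle, the $Z$ of the next lemma is the zero set of a generic section $\sigma$, and $Y$ compactifies the graph of $\sigma/|\sigma|$. In general we use a theorem of Thom \cite[Chapter II]{Th}: on a finite complex of dimension less than $2r$, each mod $2$ cohomology class of degree $r$ is the pullback of the Thom class under a map to $MO(r)$.

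\begin{lem}\label{angular}
There are smooth maps $Z\to N$ and $Y\to V$, with $Z$ a closed manifold and $Y$ a compact manifold of dimension $\dim N$, such that
\begin{enumerate}
\item[(i)] $Z$ represents the mod $2$ Poincar\'e dual of $e(V)$;
\item[(ii)] $\partial Y=Z\times_NV$, as manifolds mapping to $V$;
\item[(iii)] each regular value of $Y\to N$ outside the image of $Z$ has an odd number of preimages.
\end{enumerate}
\end{lem}
\begin{proof}
The mapping cone of $\rho$ carries a mod $2$ Thom class of degree $k+1$. It restricts to $e(V)$ on $N$, and to the generator on the suspension of each fibre. Apply Thom's theorem to its $j$-fold suspension, with $j$ large and $r=j+k+1$. We obtain maps
\[ N\times\R^j\to MO(r),\qquad V\times[0,\infty)\times\R^j\to MO(r), \]
which tend to the base point at infinity and agree via $\rho$ along $V\times\{0\}\times\R^j$. Make the first transverse to the zero section. Since $\rho$ is a submersion, the second is then transverse along the boundary, and can be made transverse everywhere relative to it. Let $Z$ and $Y$ be the preimages of the zero section. Then (ii) holds by construction, while (i) and (iii) express the two restriction properties of the Thom class.
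\end{proof}

Conditions such as ``$v(0,0)\in Z$'' will always be understood as fibre products: a preimage in $Z$ is part of the data.

\subsection{Floer homology for fixed points and Lagrangian intersections}\label{floer}
All counts are taken mod $2$, and a solution $w$ has weight $T^{\act(w)}$, where $\act(w)$ is its action. For a vector or matrix over $\Lambda$, we write $\val$ for the least exponent of $T$ in its entries, with $\val(0)=\infty$.

Suppose that $\mu$ is non-degenerate. Choose generic compatible almost complex structures $J^N_t$ on $N$ with $J^N_{t+1}=\mu_*J^N_t$. A \emph{$\mu$-trajectory} is a finite-energy solution $v\colon\R^2\to N$ of
\[ \partial_sv+J^N_t\partial_tv=0,\qquad v(s,t+1)=\mu(v(s,t)). \]
Its action is its area. Constant trajectories have index $0$, and the others have positive index and action. The complex $C=\CF(\mu)$ has basis $\Fix\mu$, and its differential $d$ counts trajectories of index $1$ modulo translation \cite{DS,HS}. Inputs are always at $s=-\infty$.

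Move $Z$ and $Y$ by a generic diffeomorphism of $N$ near the identity, lifted to $V$. Then the fixed points of $\mu$ lie outside the image of $Z$ and are regular values of $Y\to N$. Moreover, the trajectories of index $i$ with $v(0,0)\in Z$ form a manifold of dimension $i-k-1$. Counting those of index $k+1$ defines the chain map $E\colon C\to C$ which induces quantum cap product with $e(V)$.

Both $d$ and $E$ count only non-constant trajectories. We may therefore fix $\epsilon>0$ such that
\begin{equation}\label{gap}
\val(d\colon C\to C)\ge4\epsilon,\qquad \val(E)\ge4\epsilon .
\end{equation}

Next let $H$ be a function on $P$ whose time-one chords from $L$ to $\nu L$ are non-degenerate, and let $J_t$ be a generic path of compatible almost complex structures on $P$. The chords form a basis of Oh's complex $D=\CF(L,\nu L)$ \cite{Oh}, whose differential we also call $d$. Our sign convention is $\omega(\cdot,X_H)=dH$.

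\subsection{Open manifolds}
If $\partial M\ne\emptyset$, then near $\partial M\times N$ we take all almost complex structures to be split, with $M$-component of contact type, and all Hamiltonians to be functions on $N$ alone. The maximum principle for the $M$-component keeps curves with boundary on $L$ or $\nu L$ away from $\partial P$.

\section{Floer homology and slit cylinders}\label{slit}

\subsection{The equation}
For a closed interval $I\subset\R$, let $S_I$ be the cylinder $\R\times\R/\Z$ slit open along $I\times\{0\}$. It is a Riemann surface with smooth boundary; near a tip $z_0$ of the slit, $\sqrt{z-z_0}$ is a holomorphic coordinate. We need three cases:
\[ S_+=S_{[0,\infty)},\qquad S_-=S_{(-\infty,0]},\qquad S_\ell=S_{[0,\ell]}. \]
Gluing $S_+$ to $S_-$ along their strip-like ends produces $S_\ell$ with $\ell$ large.

Fix $J^M$ compatible with $-\omega_M$, and put $J^0_t=J^M\oplus J^N_t$. A \emph{datum} on $S_I$ is a family $(H_{s,t},J_{s,t})$ of functions and compatible almost complex structures on $P$, indexed by $\R\times[0,1]$. It must equal $(0,J^0_t)$ for $s$ in a neighbourhood of $\R\setminus\operatorname{int}I$, and $(H,J_t)$ far along a strip-like end. On $S_\ell$ there is the \emph{trivial datum}, which equals $(0,J^0_t)$ everywhere.

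A \emph{solution} on $S_I$ is a finite-energy map $w=(u,v)\colon\R\times[0,1]\to M\times N$ with
\begin{equation}\label{eq}
\begin{aligned}
&\partial_sw+J_{s,t}(\partial_tw-X_{H_{s,t}})=0,\\
&w(s,1)=\nu(w(s,0))&&\text{for }s\notin\operatorname{int}I,\\
&w(s,0)\in L,\quad w(s,1)\in\nu L&&\text{for }s\in I .
\end{aligned}
\end{equation}
We regard $w$ as a section, required to be smooth, of the flat $P$-bundle over $S_I$ with monodromy $\nu$. In this bundle the last line is an ordinary Lagrangian boundary condition, even at the tips. On a cylindrical end the equation decouples. There $v$ converges to a fixed point of $\mu$, while $u$ extends holomorphically over the puncture and is subject to no constraint.

The action is the homotopy invariant
\begin{equation}\label{action}
\act(w)=\int\Big(w^*\omega-d\big(H_{s,t}(w)\,dt\big)\Big)
=\int\Big(|\partial_sw|^2-(\partial_sH_{s,t})(w)\Big)\,ds\,dt .
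\end{equation}
Call $\int\max_P|\partial_sH_{s,t}|\,ds\,dt$ the \emph{size} of the datum. By (\ref{action}), $\act(w)$ is at least minus the size.

\subsection{Moduli spaces}
Locally on the domain, (\ref{eq}) is the usual Floer equation, or a product of two such equations. The standard theory \cite{FHS,HS,MS,Oh}, \cite[\S8]{Se} therefore gives the following.

\begin{enumerate}
\item[(T)] \emph{Transversality.} After a small generic perturbation of $H_{s,t}$, the solutions of index $i$ form a manifold of dimension $i$, or $i+1$ in a one-parameter family of data. Evaluation at a point of the domain, or along an arc, is transverse to any prescribed smooth map.
\item[(C)] \emph{Compactness.} A sequence of solutions of bounded action has a subsequence converging to a \emph{principal} solution, with Floer trajectories attached at the ends and with sphere and disc bubbles. For glued data with $\ell\to\infty$ there are two principal solutions, on $S_+$ and on $S_-$. Action and index are additive, a bubble contributing its Maslov index ($2c_1$ for a sphere).
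\item[(G)] \emph{Gluing.} A configuration of two rigid regular pieces joined along an end, with or without point constraints, is the limit of exactly one end of the corresponding one-dimensional moduli space.
\end{enumerate}
A non-constant bubble has positive area. By {\sc mon} and {\sc mas},
\begin{equation}\label{bubble}
\text{every non-constant bubble has Maslov index at least }k+2 .
\end{equation}

\subsection{The maps $\rho^!$ and $\rho_*$}\label{maps}
Counting solutions of index $0$ on $S_+$ and on $S_-$ defines
\[ A\colon C\to D,\qquad A'\colon D\to C . \]
By (\ref{bubble}) there is no bubbling in index $\le1$, so these are chain maps. Let $\rho^!$ and $\rho_*$ be the induced maps on homology.

For general $\mu$, the complex $\CF(\mu)$ is formed with a Hamiltonian $G_t$ on $N$, which we may take to vanish near $t=0,1$. The same definitions apply with $(G_t,J^0_t)$ in place of $(0,J^0_t)$. Gluing a continuation cylinder or strip to $S_\pm$ gives $S_\pm$ again, with an equation that still decouples on the cylindrical end. Any two such equations with the same Floer data at the ends are joined by a path, and the solutions of index $-1$ along a generic path give a chain homotopy. Thus $\rho^!$ and $\rho_*$ are independent of choices and commute with continuation maps: they are canonical.

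The substitution $w=(\id_M\times\phi_G^t)\,w'$ converts all these constructions for $(\mu,G)$ into those for $((\phi^1_G)^{-1}\mu,0)$. Hence we may assume from now on that $\mu$ is non-degenerate and $G=0$.

\section{Proof of the Gysin sequence: geometric aspects}\label{geom}

\subsection{Lagrangian intersections}
We need to know only the dimension of $D$. The next lemma is the familiar perturbation of a clean intersection (compare \cite{Po}).

\begin{lem}\label{count}
One can choose $H$ with $\max|H|<\epsilon/2$ and $\dim D=2\dim C$.
\end{lem}
\begin{proof}
The set $L\cap\nu L$ is the union of the fibres $F_x\subset L$ over $x\in\Fix\mu$. Choose a function $f$, supported in the interior of $P$, whose restriction to each of these fibres is Morse with two critical points. Put $H=\delta f$ with $\delta>0$ small. All chords then start near these fibres.

Near a point of $F_x$, let $\beta=(\beta_1,\dots,\beta_k)$ be defining functions for $V\subset M$, and extend $\rho$ smoothly off $V$. Put $\alpha(q,y)=y-\mu\rho(q)$, using a chart of $N$ at $x$. Then $\nu L$ is cut out transversely by $\alpha=\beta=0$, so chords correspond to zeros of
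\[ L\ni p\longmapsto\big(\alpha(\phi_f^\delta p),\ \delta^{-1}\beta(\phi_f^\delta p)\big). \]
Since $\beta$ vanishes on $L$, this map extends smoothly to $\delta=0$, where it equals $(\rho p-\mu\rho p,\ d\beta(X_f))$. The first component cuts out $F_x$ transversely, because $x$ is non-degenerate. The vector fields $X_{\beta_i}$ frame $TF_x$, and $d\beta_i(X_f)=-df(X_{\beta_i})$. So the zeros at $\delta=0$ are the critical points of $f|_{F_x}$, and they are non-degenerate. The implicit function theorem gives exactly two chords near each $F_x$, both non-degenerate.
\end{proof}

Fix such an $H$. By cutting it off and perturbing slightly, choose generic data of size $<\epsilon/2$ on $S_+$ and $S_-$. These data remain fixed for the rest of the proof.

\subsection{The nullhomotopy}
\begin{defn}
A \emph{left marking} of a solution $w=(u,v)$ on $S_+$ or $S_\ell$ is either
\begin{enumerate}
\item[(a)] a point of $Y$ mapping to $w(0,0)\in L$; or
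\item[(b)] a number $s\le0$ together with a point of $Z$ mapping to $v(s,0)$.
\end{enumerate}
Using Lemma~\ref{angular}(ii), we identify markings of type (a) in $\partial Y$ with markings of type (b) having $s=0$. \emph{Right markings} on $S_-$ or $S_\ell$ are defined in the same way, using the right-hand tip and the ray from it to $+\infty$.
\end{defn}

By (T), the solutions of index $i$ with a marking of either type form a manifold with boundary of dimension $i-k$. (Near the tip, parametrise the ray by $\sqrt{-s}$.) The two boundaries have been identified, so the marked solutions form a topological $(i-k)$-manifold without boundary. Define
\[ B\colon C\to D,\qquad B'\colon D\to C \]
by counting left-marked solutions on $S_+$ and right-marked solutions on $S_-$ respectively, in both cases of index $k$.

\begin{lem}\label{null}
The maps $B$ and $B'$ are well defined, and $dB+Bd=AE$.
\end{lem}
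\begin{proof}
Take a limit of left-marked solutions on $S_+$ of bounded action and index at most $k+1$. All its components have non-negative index, so (\ref{bubble}) excludes bubbles. If the marking stays in a compact part of $S_+$, the principal solution is marked, and so has index at least $k$. If the marking escapes to $s=-\infty$, the limit contains a $\mu$-trajectory with $v(0,0)\in Z$, and this has index at least $k+1$.

In index $k$ there is therefore no degeneration, and $B$ is well defined. The same holds for $B'$ by symmetry. In index $k+1$, either a trajectory of index $1$ breaks off a marked solution of index $k$, or a trajectory of index $k+1$ carries the marking away from a solution of index $0$. By (G), these ends are counted by $dB+Bd$ and by $AE$ respectively.
\end{proof}

\subsection{Short slits}
The following is the only moduli space that we compute.

\begin{lem}\label{short}
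Given $c>0$, the following holds for the trivial datum on $S_\ell$ when $\ell$ is small. The solutions of index $\le k$ and action $<c$ are exactly the constant maps to the fibres $F_x$, $x\in\Fix\mu$. They are regular, of index $k$ and action $0$.
\end{lem}
\begin{proof}
As $\ell\to0$, the surface $S_\ell$ degenerates to the unslit cylinder with a disc attached at an interior node. The disc is seen by rescaling by $1/\ell$: it is the Riemann sphere slit along $[0,1]$.

Let $w_i$ be solutions on $S_{\ell_i}$ of index $\le k$ and action $<c$, with $\ell_i\to0$. By Gromov--Floer compactness, a subsequence converges to a configuration of $\mu$-trajectories $v_a$, holomorphic spheres, and holomorphic discs on $L$. Here we count the $M$-component on the cylinder among the spheres. Let $m_b$ be the Maslov indices of the spheres and discs. For large $i$,
\begin{equation}\label{index}
\ind w_i=k+\sum_a\ind v_a+\sum_b m_b .
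\end{equation}
Indeed, beyond their Maslov indices, the sphere in $M$ and the attached disc contribute $\dim M$ and $\dim L$ to the index. The node subtracts $\dim P$, and $\dim M+\dim L-\dim P=k$.

Each non-constant component contributes positively to (\ref{index}). Since $\ind w_i\le k$, all components are constant. For large $i$ the action of $w_i$ equals that of the limit, namely zero, so $w_i$ is constant by (\ref{action}). Thus for small $\ell$ there are only constant solutions. By (\ref{eq}), these are the points of the fibres $F_x$, $x\in\Fix\mu$. Their index is independent of $\ell$, and equals $k$ by (\ref{index}).

It remains to prove regularity. An element $\xi$ of the kernel of the linearisation at a constant $p\in F_x$ solves (\ref{eq}) in the vector space $T_pP$, with $L$ and $\nu$ replaced by $T_pL$ and $D_p\nu$. The primitive $\frac12\omega_p(\xi,d\xi)$ of $\omega_p$ vanishes on Lagrangian subspaces and is preserved by $D_p\nu$. Stokes' theorem therefore gives $\int|\partial_s\xi|^2=\int\xi^*\omega_p=0$. So $\xi$ is a constant vector in $T_pL$. Its $N$-component decays on the ends, so $\xi\in T_pF_x$. The kernel has dimension $k$, equal to the index, and the cokernel vanishes.
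\end{proof}

\subsection{The composites}
\begin{prop}\label{composite}
For every $c>0$ there are linear maps $h,g,g'\colon C\to C$ of valuation $\ge-\epsilon$ such that, modulo terms of valuation $\ge c$,
\begin{align}
A'A&\equiv dh+hd,\label{AA}\\
A'B&\equiv\id+dg+gd+hE,\label{AB}\\
B'A&\equiv\id+dg'+g'd+Eh.\label{BA}
\end{align}
\end{prop}
\begin{proof}
Let $\ell_0$ be small enough for Lemma~\ref{short}. Choose a generic family of data on $S_\ell$, $\ell\in[\ell_0,\infty)$, which starts at the trivial datum and approaches the gluing of our data on $S_+$ and $S_-$. The glued data have size $<\epsilon$, and size is a convex function of $H_{s,t}$, so we can keep the size below $\epsilon$ throughout. We consider only solutions of action $<c$. Since trajectories have non-negative action, this bound passes to the principal solution of any limit with $\ell$ finite.

Pairs $(\ell,w)$ with $\ind w=i$ form a manifold of dimension $i+1$, and marked pairs form one of dimension $i+1-k$. Let $h$ count unmarked pairs of index $-1$. Let $g$ and $g'$ count left- and right-marked pairs of index $k-1$. By (\ref{action}), all actions are at least $-\epsilon$.

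Principal solutions in the family have index $\ge-1$, so (\ref{bubble}) excludes bubbling in index $\le k$. Marked principal solutions have index $\ge k-1$, and a trajectory carrying a marking has index $\ge k+1$. At $\ell=\infty$, the principal solutions on $S_\pm$ have index $\ge0$, or $\ge k$ if marked. At $\ell=\ell_0$ they have index $\ge k$. These bounds leave no room for degeneration in the spaces defining $h$, $g$ and $g'$, so those counts are finite. The same bounds, with (G), give the complete list of ends and boundary points of the one-manifold of left-marked pairs of index $k$:
\begin{itemize}
\item $\ell\to\infty$. The limit is a marked solution of index $k$ on $S_+$ followed by a solution of index $0$ on $S_-$. These ends contribute $A'B$.
\item A trajectory of index $1$ breaks off a marked pair of index $k-1$. These contribute $dg+gd$.
\item A trajectory of index $k+1$ carries the marking off to the left, leaving a pair of index $-1$. These contribute $hE$.
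\item $\ell=\ell_0$. By Lemma~\ref{short} the solution is a constant in some $F_x$. It has no marking of type (b), as $x$ lies outside the image of $Z$. The constants in $F_x$ with a marking of type (a) are the preimages of the regular value $x$ under $Y\to N$. They are cut out transversely, and are odd in number by Lemma~\ref{angular}(iii). They contribute $\id$.
\end{itemize}
This proves (\ref{AB}), and right markings give (\ref{BA}) in the same way.

For (\ref{AA}), use the one-manifold of unmarked pairs of index $0$. Its ends contribute $A'A+dh+hd$. Its boundary at $\ell_0$ is empty if $k>0$. If $k=0$, it consists of the two points of each $F_x$, which cancel.
\end{proof}

\section{Proof of the Gysin sequence: algebraic aspects}\label{alg}

Write $\cone(E)=C\oplus C$, with differential $\partial(x,y)=(dx+Ey,dy)$ and projection $\pr(x,y)=y$. By Lemma~\ref{null},
\[ \Phi(x,y)=Ax+By \]
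is a chain map $\cone(E)\to D$. It restricts to $A$ on the subcomplex $C\oplus0$.

\subsection{Invertibility}
Take $c=3\epsilon$ in Proposition~\ref{composite}. By (\ref{gap}), each of $A'A$, $A'B-\id$ and $B'A-\id$ has valuation at least $3\epsilon$. In particular, $A'B$ and $B'A$ preserve the valuation of every vector. Also $\val(B'B)\ge-\epsilon$, because the data on $S_\pm$ have size $<\epsilon/2$.

Suppose that $\Phi(x,y)=0$, that is, $Ax=By$. Applying $A'$ and $B'$ gives
\begin{align*}
\val(y)&=\val(A'By)=\val(A'Ax)\ge\val(x)+3\epsilon,\\
\val(x)&=\val(B'Ax)=\val(B'By)\ge\val(y)-\epsilon .
\end{align*}
These inequalities force $x=y=0$. So $\Phi$ is injective, and by Lemma~\ref{count} it is an isomorphism.

\subsection{Completing the proof}
Now let $c$ be arbitrary; the maps $\Phi$ and $A'$ do not depend on it. With $\kappa(x,y)=hx+gy$, relations (\ref{AA}) and (\ref{AB}) say that
\[ \val\big(A'\Phi-\pr-(d\kappa+\kappa\partial)\big)\ge c . \]
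Thus $A'\Phi-\pr$ is a $T$-adic limit of nullhomotopic maps. The nullhomotopic maps form a linear subspace of the finite-dimensional $\Lambda$-vector space $\operatorname{Hom}(\cone(E),C)$. Such a subspace is defined by linear equations, so it is closed. Hence $A'\Phi$ is homotopic to $\pr$, which proves Theorem~\ref{chain}.

The homology of a mapping cone fits into an exact triangle whose arrows are induced by $E$, the inclusion of $C$, and $\pr$. By Theorem~\ref{chain}, $\Phi$ carries these arrows to $e(V)\frown\cdot$, $\rho^!$ and $\rho_*$. Together with Section~\ref{maps}, this proves Theorem~\ref{gysin} over $\Lambda$. For general $R$ of characteristic $2$, all the complexes and maps are obtained by tensoring with $\Lambda_R$ over the field $\Lambda$, which is an exact functor. \qed

\section{Refinements}\label{refine}

\subsection{Poincar\'e duality}
If $w$ solves (\ref{eq}) on $S_-$ for $\mu$, then $\nu^{-1}w(-s,1-t)$ solves it on $S_+$ for $\mu^{-1}$, with the correspondingly transformed datum. The substitution preserves index and action, and exchanges input with output. On trajectories it is the usual identification of the complexes for $\mu^{-1}$ with the duals of those for $\mu$. So $A'$ for $\mu$ is the transpose of $A$ for $\mu^{-1}$, which proves Addendum~\ref{dual}.

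\subsection{Degrees}
The map $B$ has degree $k$ less than $A$, and $A'B$ has degree $0$ by (\ref{AB}). If the relative gradings are normalised so that $\rho_*$ has degree $0$, then $\rho^!$ has degree $k$ and the cap product has degree $-k-1$, as in \cite{Pe}.

\end{document}
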